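# Exact phase boundaries of the disordered Ising model with competing interactions on a triangular Husimi tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising model on the triangular Husimi tree with quenched couplings of both signs. Let $a,b$ be the correlations between the apex of an isolated triangle and its other two spins. For an arbitrary law of the couplings, we prove that the Gibbs state is unique if and only if $E(|a|+|b|)\le1$. The free state is extremal, and the Edwards–Anderson parameter under random boundary conditions vanishes, if and only if $E(a^2+b^2)\le1$. For the triangular $\pm J$ model we determine the paramagnetic boundary under weak boundary fields for all parameters. We show that arbitrarily strong fields do not move it in a region that contains all of $p_1=p_2$. For unbiased disorder the glass line is $\sinh^2\beta J_1=\cosh\beta J_2$. In particular there is no transition for $|J_2|\ge2|J_1|$, contrary to an earlier prediction.

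## 1. Introduction

Trees of triangles are the simplest lattices that contain frustrated loops and still admit an exact recursion. Ostilli, Mukhamedov and Mendes [1] considered the one in which each vertex of a binary tree is joined to its children by bonds $\pm J_1$, and the children are joined by a bond $\pm J_2$. They derived its paramagnetic–ferromagnetic (P–F) and paramagnetic–spin glass (P–SG) lines by mapping it onto the uniform model, and they cautioned that the mapping is not exact on this lattice. Their central prediction is a transition at positive temperature for all couplings. Their P–SG line rises with $|J_2|$ and does not depend on the probabilities $p_1,p_2$ of the signs.

Another approach is to linearize the recursion. Mélin and Peysson [2] did so on the same lattice, with random tree bonds and a fixed antiferromagnetic $J_2$. They obtained the stability conditions written below as $\lambda_F<1$ and $\lambda_{SG}<1$. Related cluster and cavity calculations are in [3,4]. The form of these conditions is therefore not new. Linearization, however, cannot exclude an ordered solution that coexists with a stable paramagnet. Under frustration this is a real possibility, and Sec. 6 gives a closely related lattice where it happens.

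On trees without loops the rigorous theory is well developed. It covers the spin glass with uncorrelated boundary conditions [5,6] and the extremality of the free state [7,8,9]. For trees of triangles, the closest results concern reconstruction on hypertrees whose hyperedges are identical and permutation symmetric. Gu and Polyanskiy [10] showed that the linear (Kesten–Stigum) threshold is exact for ferromagnetic triangles. Gu [11] extended this to antiferromagnetic ones on Poisson hypertrees. His proof offsets the nonlinear gain inside a frustrated triangle by the loss that occurs when several triangles hang from one vertex. Here only one triangle hangs from each vertex, and the triangles are random and anisotropic, so the compensation must come from the disorder average.

We prove that the linear criteria are exact on this lattice in the following senses.

- For every law of the couplings we obtain the exact thresholds for uniqueness, extremality and glass order, including the critical points and the order parameter exponent (Theorem 1).
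- For the $\pm J$ model we obtain the paramagnetic boundary under weak boundary fields for all parameters (Theorem 2).
- We show that this boundary holds for boundary fields of any strength, including plus boundary conditions, whenever $|2p_2-1|\ge|2p_1-1|$ and in three further regions (Theorem 3). For the remaining values of $(p_1,p_2)$ we have only Theorem 2.

As in [5,6,8,10], we follow low moments of the magnetization. The new ingredients are non-perturbative inequalities for one triangle that can be averaged over the disorder.

Section 2 defines the models and Sec. 3 treats general disorder. Section 4 derives moment inequalities for the $\pm J$ model, and Sec. 5 applies them to its phase diagram. Section 6 concludes. The Appendix relates the recursion to Gibbs states.

## 2. Random Ising models on a tree of triangles

### 2.1. General disorder

Take a binary tree with root $0$ and shells $S_n$. Each vertex $v$ forms a triangle with its children $v1,v2$, and

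$$\mathcal H=-\sum_v\left(J^{01}_v\sigma_v\sigma_{v1}+J^{02}_v\sigma_v\sigma_{v2}+J^{12}_v\sigma_{v1}\sigma_{v2}\right).\tag{1}$$

The triples of couplings are finite, independent and identically distributed (i.i.d.). Their law is otherwise arbitrary. We write $E$ for the disorder average and take $0<\beta<\infty$.

An isolated triangle has Gibbs distribution $(1+a\sigma_0\sigma_1+b\sigma_0\sigma_2+c\sigma_1\sigma_2)/8$, where $a,b,c$ are its pair correlations. All its weights are positive, so

$$|a+b|<1+c,\qquad |a-b|<1-c.\tag{2}$$

Let $m_1,m_2$ be the magnetizations of the two children in their own subtrees. Summing over their spins gives the magnetization of the apex,

$$m'=f(m_1,m_2)=\frac{L}{1+cz},\qquad L=am_1+bm_2,\quad z=m_1m_2.\tag{3}$$

We also write $x=m_1^2$ and $y=m_2^2$, and we define

$$\lambda_U=E(|a|+|b|),\qquad \lambda_F=E(a+b),\qquad \lambda_{SG}=E(a^2+b^2).\tag{4}$$

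Cut the tree at $S_n$ and apply there i.i.d. fields, independent of the couplings. Infinite fields, that is, fixed spins, are allowed. We denote by $\mu_n$ and $q_n$ the first two moments of the root magnetization. Thus $q_n$ is the Edwards–Anderson parameter.

With zero boundary field the finite-volume measures are consistent and define the *free state*. In it $\sigma_0$ is uniform, and each pair of children is drawn from the distribution of its triangle given the parent. Let $Q_n$ be the mean square, over this state and the disorder, of the conditional expectation of $\sigma_0$ given the spins on $S_n$.

### 2.2. Triangular $\pm J$ model

In the model of [1] all bonds are independent. A tree bond equals $J_1\ne0$ with probability $p_1$ and $-J_1$ otherwise. A bond between siblings equals $J_2$ with probability $p_2$ and $-J_2$ otherwise. Put $K_i=\beta|J_i|$ and $t_i=\tanh K_i$, and let $\rho_i=(2p_i-1)\operatorname{sgn}J_i$ be the mean sign (with $\operatorname{sgn}0=1$). Flipping the spins on odd shells reverses $\rho_1$ and exchanges ferromagnetic and antiferromagnetic order. We therefore assume $\rho_1\ge0$.

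Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the signs of $J^{01},J^{02},J^{12}$. A triangle is frustrated when $\tau=\epsilon_1\epsilon_2\epsilon_3$ is negative. Then $(a,b,c)=(\epsilon_1a_\tau,\epsilon_2a_\tau,\epsilon_1\epsilon_2c_\tau)$, where

$$a_\pm=\frac{t_1(1\pm t_2)}{1\pm t_1^2t_2},\qquad c_\pm=\frac{t_1^2\pm t_2}{1\pm t_1^2t_2},\qquad 2a_\pm=M(1+c_\pm),\quad M=\tanh2K_1.\tag{5}$$

Note that $0<a_-\le a_+$. With $\omega=\rho_1^2\rho_2$, the averages of $1$, $\epsilon_1$ and $\epsilon_1\epsilon_2$ over the event $\tau=\pm$ are, respectively,

$$P_\pm=\frac{1\pm\omega}2,\qquad u_\pm=\frac{\rho_1(1\pm\rho_2)}2,\qquad w_\pm=\frac{\rho_1^2\pm\rho_2}2\le P_\pm.\tag{6}$$

Hence

$$\lambda_F=\rho_1[(1+\rho_2)a_++(1-\rho_2)a_-],\qquad \lambda_{SG}=(1+\omega)a_+^2+(1-\omega)a_-^2.\tag{7}$$

## 3. Analysis of the general model: uniqueness and glass transition

**Theorem 1.** *For any law of the couplings the following hold.*

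*(i) The Gibbs state is almost surely unique if $\lambda_U\le1$, and almost surely not unique otherwise.*

*(ii) The free state is almost surely extremal if $\lambda_{SG}\le1$, and almost surely not extremal otherwise.*

*(iii) If the boundary fields have a symmetric law and are not identically zero, then $q_n\to0$ if and only if $\lambda_{SG}\le1$.*

*More precisely, let $X_n$ be $Q_n$ or the $q_n$ of (iii), let $\lambda=\lambda_{SG}$, and let $\delta>0$ be the constant defined in Sec. 3.2. If $\lambda\le1$ then $X_n\le1/(\delta n)$. If $\lambda=1$ then also $\liminf nX_n\ge1/4$. If $\lambda>1$ then*

$$\frac{\lambda-1}{32}\le\liminf X_n\le\limsup X_n\le\frac{\lambda-1}{\lambda-1+\delta}.$$

### 3.1. Inequalities for one triangle

Let $\mathcal A$ denote the average over the signs of $m_1,m_2$ and over their exchange. Put $s=(x+y)/2$ and $\Lambda=a^2+b^2\in[0,2]$. Since $(1-x)(1-y)\ge0$, we have $2s\le1+z^2$.

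**Lemma 1.** *The numbers $\Delta=1-\Lambda-c^2+2abc$ and $D=(1-c^2)^2-\Lambda(1+c^2)+4abc$ are positive, and*

$$\mathcal A[(1+cz)f^2]\le\Lambda s+(1-\Lambda-\Delta)z^2,\tag{8}$$

$$\mathcal A[f^2]\le\Lambda s+(1-\Lambda-D)z^2.\tag{9}$$

*Proof.* Put $d=1-c^2z^2\in[1-c^2,1]$ and $R=\Lambda s+(1-\Lambda)z^2$. Then $R\le1$, because $R$ is affine in $\Lambda$ and equals $z^2$ and $2s-z^2$ at the endpoints. Direct averaging gives

$$\mathcal A[(1+cz)f^2]=\frac{\Lambda s-2abcz^2}{d},\qquad \mathcal A[f^2]=\frac{\Lambda s(2-d)-4abcz^2}{d^2}.$$

The first formula yields

$$R-\mathcal A[(1+cz)f^2]=\frac{z^2}{d}\left[\Delta+c^2(1-R)\right].$$

Here $\Delta>0$, since it is the determinant of the correlation matrix of the three spins. This proves (8).

The second formula yields $R-\mathcal A[f^2]=z^2N/d^2$, where

$$N=(1-\Lambda)d^2-\Lambda sc^2(2+d)+4abc.$$

Using $2sc^2\le1+c^2-d$, we get

$$N\ge(1-\Lambda/2)d^2+\tfrac12\Lambda(1-c^2)d-\Lambda(1+c^2)+4abc.$$

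The right side is nondecreasing in $d$ and equals $D$ at $d=1-c^2$. Finally, $D=(1-c^2)^2(1-\mathcal A[f^2])$ evaluated at $x=y=1$, which is positive by (2). ∎

### 3.2. Critical behavior

In (iii), $q_{n+1}=Ef^2$, where $m_1,m_2$ are i.i.d., symmetric and independent of the top triangle.

In the free state, let $m_i$ be the conditional expectation of the spin of child $i$ given the boundary spins of its own subtree. By Bayes' rule, the pair $(m_1,m_2)$ has density $1+cz$ with respect to the product of its two symmetric marginals. Thus $Q_{n+1}=E[(1+cz)f^2]$, with i.i.d. symmetric inputs of second moment $Q_n$.

Set $\delta=E\min(\Delta,D)$. In both cases

$$\max\left(\lambda X_n-4X_n^2,\ \tfrac14\lambda X_n\right)\le X_{n+1}\le\lambda X_n-(\lambda-1+\delta)X_n^2.\tag{10}$$

The upper bound is the average of Lemma 1. The lower bounds follow from $(1+cz)^{-k}\ge\max(1-kcz,1/4)$ for $k=1,2$.

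If $\lambda\le1$, then $X_{n+1}\le X_n-\delta X_n^2$, so $X_n\le1/(\delta n)$. At $\lambda=1$ the lower bound gives $1/X_{n+1}\le1/X_n+4+o(1)$.

Now let $\lambda>1$. While $X_n\le(\lambda-1)/8$, it grows by a factor of at least $(\lambda+1)/2$ per step. From above this level it cannot fall below $(\lambda-1)/32$ in one step. This gives the bound on the lower limit.

For the upper limit, let $g(X)$ be the quadratic on the right of (10). Since $\lambda\le2$, $g$ is increasing on $[0,\max g]$. Hence $\bar X=\limsup X_n$ satisfies $\bar X\le g(\bar X)$, which is the stated bound.

This proves (iii) and the estimates. Statement (ii) follows by the Appendix. In particular, the glass transition is continuous, and the order parameter vanishes linearly in $\lambda_{SG}-1$.

### 3.3. Uniqueness

**Lemma 2.** *If $\ell=|a|+|b|>0$, then*

$$|f|\le\frac{|am_1|+|bm_2|}{1+(\ell-1)|z|},\tag{11}$$

*with strict inequality when $z\ne0$.*

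*Proof.* Flipping a child spin preserves (2), so we may take $a,b\ge0$. For $z\ge0$, use $c>\ell-1$.

For $z<0$, put $X=|m_1|$ and $Y=|m_2|$, and assume by symmetry that $aX\ge bY$. Since $c<1-a+b$,

$$(aX+bY)(1-cXY)-(aX-bY)(1+(\ell-1)XY)>2bY\left[1-(1-a)XY-aX^2\right]\ge0.\qquad∎$$

Let $r^{(n)}$ be the largest root magnetization over all spin configurations on $S_n$. It is nonincreasing in $n$, with limit $r$. Since $f$ is monotone in each argument, $r=\max f(\pm r_1,\pm r_2)$, where $r_1,r_2$ are independent copies of $r$.

Suppose $\lambda_U\le1$ and $Er>0$. Apply (11), symmetrize in $r_1,r_2$, and use $\ell/(1+(\ell-1)k)\le1+(\ell-1)(1-k)$ for $k\in[0,1]$. (Triangles with $\ell=0$ contribute zero and obey the same final bound.) We obtain

$$Er<E\left[\frac{r_1+r_2}2\bigl(1+(\lambda_U-1)(1-r_1r_2)\bigr)\right]\le Er,$$

which is a contradiction.

Conversely, choosing the signs so that the two terms of $L$ add gives $r^{(n+1)}\ge(|a|r_1^{(n)}+|b|r_2^{(n)})/(1+r_1^{(n)}r_2^{(n)})$. Hence

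$$Er^{(n+1)}\ge\lambda_U\,Er^{(n)}\max\left(1-Er^{(n)},\tfrac12\right),$$

so $Er>0$ when $\lambda_U>1$. With the Appendix, this proves (i) and completes Theorem 1.

## 4. Moment inequalities for the $\pm J$ model

From now on the boundary field is uniform and positive, so the recursion starts from $m=\eta\in(0,1]$. Plus boundary conditions correspond to $\eta=1$. The law of $m$ is no longer symmetric, and its mean feeds its variance.

### 4.1. Equations for the moments

Write $\mu,q,\nu$ for $Em,Em^2,Em^3$ at one step, and use primes for the next step. Let $f_\tau=a_\tau(m_1+m_2)/(1+c_\tau z)$, so that $m'=f_\tau(\epsilon_1m_1,\epsilon_2m_2)$. The variable $f_\tau(m_1,-m_2)$ has a symmetric law. Therefore, for odd $\varphi$,

$$E\varphi(m')=\sum_\tau u_\tau E\varphi(f_\tau),\qquad q'=\sum_\tau\sum_\pm\frac{P_\tau\pm w_\tau}2\,Ef_\tau(m_1,\pm m_2)^2.\tag{12}$$

**Lemma 3.** *At every step, $E\varphi(m)\ge0$ for every odd nondecreasing $\varphi$. Moreover $0\le\nu\le\min(3\mu,q)$, and for $0\le c\le1$,*

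$$-\tfrac25cq\le\mu-c\nu\le\mu.\tag{13}$$

*Proof.* The first property holds initially. The function $F=\varphi\circ f_\tau$ is jointly odd and nondecreasing in each argument. Hence

$$2F(m_1,m_2)=[F(m_1,m_2)-F(-m_1,m_2)]+[F(m_1,m_2)-F(m_1,-m_2)].$$

The first bracket is odd and nondecreasing in $m_1$, and the second in $m_2$. So $EF\ge0$, and (12) propagates the property. Taking $\varphi=m^3$ and $\varphi=3m-m^3$ gives $0\le\nu\le3\mu$.

Let $\chi(m)=\int_0^m\max(3t^2-1,0)\,dt$. Then $m-m^3+\chi(m)$ is odd and nondecreasing. Also $\chi(m)\le2m^2/5$. This is clear for $m\le1/\sqrt3$, and on $[1/\sqrt3,1]$ the difference $\chi-2m^2/5$ is convex and negative at both ends. Thus $\mu-\nu\ge-2q/5$. Now use $\mu-c\nu=(1-c)\mu+c(\mu-\nu)$. ∎

Define

$$B=M\sum_\tau u_\tau c_\tau^2\le\rho_1M,\qquad h(c)=c-\frac{c^2}2+\frac{c^4}2,\qquad H=M^2\sum_\tau P_\tau h(c_\tau).$$

**Lemma 4.** *At every step,*

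$$\lambda_F(1-c_+q)\mu\le\mu'\le[\lambda_F(1-q)+(\rho_1M-B)q]\mu+Bq^2,\tag{14}$$

$$q'\le\lambda_{SG}q-Hq^2+2\sum_\tau w_\tau a_\tau^2(\mu-c_\tau\nu)^2.\tag{15}$$

*If $w_-\le0$ and $c_-\le0$, then (15) also holds with the term $\tau=-$ of the last sum omitted and with $h(c_-)$ replaced by $c_-+c_-^2/2$ in $H$.*

*Proof.* We drop the index $\tau$, so that now $L=a(m_1+m_2)$. Since $x+y\le1+z^2$,

$$|f|\le ag\le aG=M,\qquad g=\frac{1+z}{1+cz},\quad G=\frac2{1+c}.$$

*First moment.* The identity $f=L(1-cz)+c^2z^2f$ gives $Ef\le2a\mu(1-cq)+Mc^2q^2$. Summing with the weights $u_\tau$ and using $2a(1-c)=M(1-c^2)$ gives the upper bound in (14).

For the lower bound, write $f=U_1+U_2$ with

$$U_1=\frac{am_1(1-cy)}{1-c^2xy},\qquad U_2=\frac{am_2(1-cx)}{1-c^2xy}.$$

For fixed $y$, the function $m_1/(1-c^2xy)-m_1$ is odd and nondecreasing. By Lemma 3, $EU_1=EU_2\ge a\mu(1-cq)$.

*Second moment.* We use the identity

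$$f^2=L^2(1-2cz)+c^2z^2f^2(3+2cz)$$

and the bound

$$f^2(3+2cz)\le M^2(3+2c)-2a^2(1-z).\tag{16}$$

To prove (16), note that

$$G^2(3+2c)-g^2(3+2cz)-2(1-z)=\frac{(1-z)(1-c)}{1+c}\left[(G+g)\frac{3+2cz}{1+cz}-\frac{2(1-c)}{1+c}\right].$$

The first term in the bracket is at least $2G=4/(1+c)$, so the bracket is nonnegative.

Now $EL^2=2a^2(q+\mu^2)$, $E(L^2z)=2a^2(\mu\nu+q^2)$, $Ez^2=q^2$ and $Ez^3=\nu^2$. Replacing $m_2$ by $-m_2$ reverses the terms $\mu^2$, $\mu\nu$ and $\nu^2$. With $2a=M(1+c)$ we obtain

$$Ef(m_1,\pm m_2)^2\le2a^2q\pm2a^2(\mu-c\nu)^2-M^2h(c)q^2.$$

Inserting this in (12) gives (15).

*Refinement.* The contribution of type $\tau$ to $q'$ equals $P_\tau E(U_1^2+U_2^2)+2w_\tau E(U_1U_2)$, and

$$E(U_1U_2)=a^2\sum_{k\ge0}(k+1)c^{2k}\left(E[m^{2k+1}(1-cm^2)]\right)^2\ge0.$$

For $c\le0$, the power series of $U_1^2+U_2^2-a^2(x+y)$ has nonnegative coefficients and is divisible by $xy$. It is therefore at most $xy$ times its value at $x=y=1$. That value is $M^2/2-2a^2=-M^2(c+c^2/2)$. ∎

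### 4.2. Condition for the paramagnetic phase

Let $\bar\mu=\limsup\mu_n$ and $\bar q=\limsup q_n$. We claim that $\lambda_F\le1$ implies

$$\bar\mu\le\kappa\bar q,\qquad \kappa=\frac{B}{B+1-\rho_1M}.\tag{17}$$

Choose a subsequence along which $\mu_{n+1}\to\bar\mu$ and $q_n\to q$. If $q=0$, then $\bar\mu=0$. Otherwise (14) gives $\bar\mu\le[1-q+(\rho_1M-B)q]\bar\mu+Bq^2$, that is, $\bar\mu\le\kappa q$.

Since $B\le\rho_1M$ and $1-\rho_1M\ge\lambda_F-\rho_1M=M\sum u_\tau c_\tau$, we have

$$\kappa\le\rho_1M,\qquad \kappa\le\frac{\sum u_\tau c_\tau^2}{\sum u_\tau c_\tau(1+c_\tau)}\quad\text{if }\sum u_\tau c_\tau>0.\tag{18}$$

Next, suppose $\lambda_{SG}\le1$ and that the last term of (15) has upper limit at most $C\bar q^2$. Then

$$\bar q=0\quad\text{if}\quad C<H\quad\text{or}\quad\lambda_{SG}+C-H<1.\tag{19}$$

Indeed, $(1+c)^2/2-2h(c)=(1-c)^2/2+c^2(1-c^2)\ge0$. So $\lambda_{SG}\ge2H$, and $\lambda_{SG}q-Hq^2$ is nondecreasing on $[0,1]$. This also holds for the refined $H$, because $c_-+c_-^2/2\le0$. If $\bar q>0$, then (15) gives

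$$1\le\lambda_{SG}+(C-H)\bar q=(1-\bar q)\lambda_{SG}+\bar q(\lambda_{SG}+C-H),$$

which contradicts either condition.

For the unrefined $H$ we record that

$$\lambda_{SG}-H=M^2\sum_\tau P_\tau\left[1-\tfrac12(1-c_\tau^2)^2\right]\le M^2<1.\tag{20}$$

If $\mu_n\to0$, then $\nu_n\to0$ by Lemma 3, and we may take $C=0$. Thus $\lambda_{SG}\le1$ and $\mu_n\to0$ together imply $q_n\to0$.

## 5. Phase diagram of the $\pm J$ model

### 5.1. Weak boundary fields

**Theorem 2.** *Let $p_1,p_2$ be arbitrary. If $\max(\lambda_F,\lambda_{SG})<1$, then $q_n\to0$ for all sufficiently small $\eta$. If $\max(\lambda_F,\lambda_{SG})>1$, then $\bar q$ is bounded below by a positive constant, uniformly in $\eta\in(0,1]$. If $\lambda_F>1\ge\lambda_{SG}$, then also $\bar\mu>0$.*

*Proof.* By (3), $|m'-L|\le|z|$, so the $L^2$ norm of $m'-L$ is at most $q$. Hence

$$\mu'\le\lambda_F\mu+q,\qquad \sqrt{q'}\le\sqrt{\lambda_{SG}q}+2\mu+q.$$

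If both multipliers are below one, then for large fixed $\theta$ the quantity $\sqrt q+\theta\mu$ contracts as soon as it is small.

If $\lambda_F>1$, then (14) shows that $\mu_n>0$ and $\mu_{n+1}\ge\lambda_F(1-q_n)\mu_n$. Since $\mu_n$ is bounded, $\bar q\ge1-1/\lambda_F$. If also $\lambda_{SG}\le1$, the last remark of Sec. 4.2 gives $\bar\mu>0$.

Finally, let $\lambda_{SG}>1\ge\lambda_F$, and put $V=\operatorname{Var}(a+b)$. Then $V>0$, since $V=0$ would force $\rho_1=1$ and $\lambda_{SG}=\lambda_F^2/2$. Thus $W=q-\mu^2+V\mu^2/\lambda_{SG}$ is comparable to $q$. It is positive at every step, because with positive probability $\epsilon_1m_1$ and $\epsilon_2m_2$ are nonzero and have the same sign. Since $\operatorname{Var}L=\lambda_{SG}W$,

$$\sqrt{W'}\ge\sqrt{\operatorname{Var}m'}\ge\sqrt{\lambda_{SG}W}-q.$$

So $W$ grows geometrically whenever it lies below a constant that does not depend on $\eta$. ∎

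### 5.2. Boundary fields of arbitrary strength

**Theorem 3.** *Assume one of the following conditions:*

- *(a) $\rho_1=1$;*
- *(b) $2\rho_1^2+\rho_1^2\rho_2^2(2-3\rho_1^2)<1$;*
- *(c) $\rho_2\le-\rho_1^2$;*
- *(d) $\rho_2\ge\rho_1$.*

*Then, for all $\beta,J_1,J_2$ and every $\eta\in(0,1]$,*

$$q_n\to0\quad\Longleftrightarrow\quad\lambda_F\le1\ \text{ and }\ \lambda_{SG}\le1.$$

*Under (b), $\mu_n\to0$ at every temperature.*

Conditions (c) and (d) together cover $|\rho_2|\ge\rho_1$. This includes $p_1=p_2$ with either sign of $J_2$, and the case of a non-random $J_2$.

*Proof.* Necessity follows from Theorem 2. For sufficiency, assume $\lambda_F,\lambda_{SG}\le1$.

**Case (a).** Here $\lambda_U=\lambda_F$. The root magnetization is at most $r^{(n)}$ in modulus, and $r^{(n)}\to0$ by Sec. 3.3. In the remaining cases we may assume $\rho_1<1$.

**Case (b).** We use a gauge transformation, in the manner of Nishimori [12]. Let $\xi_0=\pm1$ be uniform, and set $\xi_{vi}=\xi_v\epsilon_i$ for $i=1,2$ along each triangle. After the substitution $\sigma_v\to\xi_v\sigma_v$, the root magnetization has the form $\xi_0F_n$. Here $|F_n|\le1$, and $F_n$ depends only on the types $\tau$ and on the restriction of $\xi$ to $S_n$.

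Given the types, $\xi$ is the free state of an auxiliary model with $a=b=u_\tau/P_\tau$ and $c=w_\tau/P_\tau$. Marking this model by a star, the Cauchy–Schwarz inequality gives $\mu_n^2\le Q_n^*$. Its multiplier is

$$\lambda^*_{SG}=2\sum_\tau\frac{u_\tau^2}{P_\tau}=\frac{2\rho_1^2(1+\rho_2^2-2\rho_1^2\rho_2^2)}{1-\rho_1^4\rho_2^2},$$

and (b) says exactly that $\lambda^*_{SG}<1$.

The auxiliary triangles may have vanishing weights. However, (8) with the term $\Delta$ dropped extends to them by continuity, since $(1+cz)f^2\le1+cz$. Therefore

$$Q^*_{n+1}\le Q_n^*-(1-\lambda_{SG}^*)Q_n^*(1-Q_n^*).$$

Also $Q_1^*<1$, because $\epsilon_1=\epsilon_2=1$ and $\epsilon_1=\epsilon_2=-1$ both occur with the same type. Hence $Q_n^*\to0$, and $\mu_n\to0$ at every temperature. Section 4.2 now gives $q_n\to0$.

**Case (c).** Now $w_+\le0$, so only $\tau=-$ can contribute positively to the last term of (15). We claim that

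$$\limsup|\mu_n-c_-\nu_n|\le(1-c_-)\bar q.$$

For $c_-\le0$, this follows from $\kappa\le1$ and $0\le\nu\le q$. For $c_->0$, (18) gives $\kappa\le1/2$. Moreover,

$$a_-^2-c_-=\frac{t_2(1-t_1^2)^2}{(1-t_1^2t_2)^2}\ge0,$$

so $c_-\le a_-^2\le\lambda_{SG}/2\le1/2$. The claim then follows from (13) and (17).

We may thus take $C=2P_-a_-^2(1-c_-)^2=\frac12M^2P_-(1-c_-^2)^2$. By (20), $\lambda_{SG}+C-H\le M^2<1$, and (19) applies.

**Case (d).** If $\rho_1^2<1/3$, the left side of (b) is at most $4\rho_1^2-3\rho_1^4<1$. If $\rho_2<13/20$, it is at most $\frac73\rho_2^2<1$, since $\rho_1^2(2-3\rho_1^2)\le1/3$. So we may assume

$$\rho_1^2\ge1/3,\qquad\rho_2\ge13/20.\tag{21}$$

Now $w_-\le0$. Write $c=c_+>0$. By (13) and (17), we may take

$$C=2w_+a_+^2\zeta^2=\tfrac12M^2w_+(1+c)^2\zeta^2$$

for any $\zeta\ge\max(\kappa,2c/5)$. There are three possibilities.

*First, let $c_-\ge0$.* By (18) we may take $\zeta=c/(1+c)$. Then $C\le M^2P_+c^2/2<H$, because $h(c)>c^2/2$ and $h(c_-)\ge0$.

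*Second, let $c_-<0$ and $M^2<2/3$.* Take $\zeta=\max(\rho_1M,2/5)$. From $\rho_1(1+\rho_2)a_+\le\lambda_F\le1$ we get

$$2w_+a_+^2\rho_1^2\le\frac{\rho_1^2+\rho_2}{(1+\rho_2)^2}\le\frac{\rho_2}{1+\rho_2}\le\frac12.$$

Also $2w_+a_+^2(2/5)^2\le8M^2/25$. Thus $C\le M^2/2$, and (20) gives $\lambda_{SG}+C-H\le3M^2/2<1$.

*Third, let $c_-=-\gamma<0$ and $M^2\ge2/3$.* By (5),

$$\frac{c-\gamma}{1-c\gamma}=\frac{M^2}{2-M^2}\ge\frac12,\qquad\text{so}\qquad\gamma\le\frac{2c-1}{2-c}\le c^2.$$

With $p=(1+\rho_2)/2$, (18) gives

$$\kappa\le\frac{pc^2+(1-p)\gamma^2}{pc(1+c)-(1-p)\gamma(1-\gamma)}\le\frac{c}{p(1+c)}.$$

The last inequality follows from $p(1+c)(c^2-\gamma^2)\ge c\gamma(1-\gamma)$, which holds because $p(1+c)\ge c$ and $c^2\ge\gamma$. Taking $\zeta=c/(p(1+c))$ yields

$$C=M^2c^2\,\frac{\rho_1^2+\rho_2}{(1+\rho_2)^2}.$$

We now use the refined $H$. Since $\gamma-\gamma^2/2\le c^2-c^4/2$ and $P_+-P_-=\omega$,

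$$\frac{H}{M^2c^2}\ge\omega\left(\frac1c-\frac12+\frac{c^2}2\right)+P_-\left(\frac1c+c^2-\frac32\right)\ge\omega+\frac38P_-=\frac{3+13\omega}{16}.$$

Here the arithmetic–geometric mean inequality bounds the two parentheses below by $1$ and by $3\cdot2^{-2/3}-3/2>3/8$.

It remains to show that

$$\frac{3+13\rho_1^2\rho_2}{16}>\frac{\rho_1^2+\rho_2}{(1+\rho_2)^2}$$

on the region (21). The difference increases with $\rho_1^2$, because $13\rho_2/16>(1+\rho_2)^{-2}$ there. At $\rho_1^2=1/3$ it increases with $\rho_2$. At the corner of the region it equals $349/960-1180/3267>0$. Hence $C<H$.

In all three situations (19) gives $\bar q=0$. ∎

### 5.3. The critical lines

The P–F and P–SG lines are $\lambda_F=1$ and $\lambda_{SG}=1$, with the multipliers (7). The glass line depends on the disorder through the fraction $(1-\omega)/2$ of frustrated triangles. To analyze it, put $j=|J_2/J_1|$ and rewrite (5) as

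$$a_\pm=\frac{\sinh2K_1}{\cosh2K_1+e^{\mp2K_2}}.$$

**Unbiased disorder.** Let $\omega=0$, $k_1=\cosh2K_1$ and $k_2=\cosh2K_2$. Then

$$1-\lambda_{SG}=\frac{4(k_1+k_2)^2-(k_1^2-1)^2}{(k_1^2+2k_1k_2+1)^2}.$$

The numerator has the sign of $2(k_2+1)-(k_1-1)^2$. Thus $\lambda_{SG}>1$ exactly when

$$\sinh^2\beta J_1>\cosh\beta J_2.\tag{22}$$

For $j\le2$ the ratio of the two sides increases with $\beta$. It diverges if $j<2$ and tends to $1/2$ if $j=2$. Hence there is a single transition for $j<2$ and none for $j\ge2$.

The critical temperature $T_c/|J_1|$ *decreases* with $j$. It starts at $1.1346$ for $j=0$ and vanishes like $(2-j)/\ln2$ as $j\to2$. The mapping of [1] gives instead an increase from $1.1346$ to $1.7449$.

**General bias.** The multiplier $\lambda_{SG}$ is nondecreasing in $\omega$. As $T\to0$ it tends to $2$ if $j<1$ and to $1+\omega$ if $j>1$. For $j\ge1$ we have $a_-<1/3$ at every temperature. These facts have three consequences.

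- There is order at low temperature if $j<1$, or if $j>1$ and $\omega>0$.
- We have $\lambda_{SG}<1$ at every temperature if $j\ge2$ and $\omega\le0$, or if $j\ge1$ and $\omega\le-1/8$.
- If $1<j<2$ and $\omega<0$ is close enough to zero, then $\lambda_{SG}$ exceeds one at intermediate temperatures and is below one at both high and low temperatures.

**The case $p_1=p_2=p\ge1/2$.** Take $J_1>0$ and $J_2\le-J_1$. This is the frustrated sector in which [1] predicts a glass transition for every $p$. With $\rho=2p-1$ we have $\omega=-\rho^3$ and

$$\lambda_F\le\rho(4-2\rho)/3\le2/3.$$

By Theorem 3, the system is paramagnetic at every positive temperature, even with plus boundary conditions, if $p\ge3/4$ or $J_2\le-2J_1$.

For $1<j<2$ and $p$ slightly above $1/2$, condition (b) holds, and on cooling the system goes from paramagnet to glass and back to paramagnet. An analogous reentrance under dilution was found by linear analysis in [2].

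Finally, for $p_1=p_2$ condition (b) reads $3\rho^4+\rho^2<1$, that is, $p<p_*=0.82949\ldots$ Below $p_*$ the mean magnetization vanishes at every temperature and for every ratio $J_2/J_1$. For $J_1=J_2>0$ on the Nishimori line $t_1=t_2=\rho$, one has $\lambda_F=\lambda_{SG}=\lambda^*_{SG}$. So $p_*$ is the multicritical concentration of that model.

## 6. Conclusions

On the triangular Husimi tree, the thresholds for uniqueness and for glass order are determined by one isolated triangle, whatever the law of the couplings. For the $\pm J$ model, the paramagnetic boundary is $\max(\lambda_F,\lambda_{SG})=1$. The spin liquid persists at all positive temperatures in a large part of the frustrated sector.

The global validity of the linear criteria depends on the lattice. Suppose that two triangles hang from every vertex, with non-random couplings $J_1>0$ and $J_2=-\frac32J_1$. If both children of a triangle carry a dimensionless field of at least $2K_1$, the triangle transmits a field of at least

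$$\tfrac12\ln\frac{e^{9K_1/2}}{4e^{3K_1/2}}=\tfrac32K_1-\ln2.$$

For $K_1\ge2\ln2$, the two triangles together return at least $2K_1$. Plus boundary conditions then sustain order, although the linear multipliers $4a_-$ and $4a_-^2$ tend to zero as $T\to0$.

Two questions remain open. For $-\rho_1^2<\rho_2<\rho_1<1$ outside region (b), we have not excluded that a strong uniform boundary field sustains order inside the stable paramagnetic region. We have also not located the F–SG boundary within the ordered phase.

## Appendix

Fix the spins on $S_n$, and let $k<n$. The spins in the shells up to $S_k$ then follow the Gibbs distribution of the tree cut at $S_k$, with fields $\tanh^{-1}m_v$ on $v\in S_k$. Here $m_v$ is the magnetization of $v$ in its own subtree.

**Uniqueness.** If $r=0$ almost surely, the same holds at every vertex. All these fields then vanish as $n\to\infty$, uniformly in the boundary spins, and every Gibbs state equals the free one.

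If $r>0$ with positive probability, then almost surely $r_v>0$ at some vertex $v$, because the subtrees rooted on a shell are independent. Take a limit of finite-volume states whose boundary spins maximize $m_v$. In this limit, the conditional law of $\sigma_v$ given its parent and sibling contains the extra field $\tanh^{-1}r_v\ne0$. The limit therefore differs from the free state.

**Extremality.** A Gibbs state is extremal if and only if its tail $\sigma$-field is trivial [13, Theorem 7.7]. By the Markov property and backward martingale convergence, the conditional expectation of a local function given $S_n$ converges to its conditional expectation given the tail.

If $Q_n\to0$, then for almost every disorder the fields above tend to zero in probability under the free state. These conditional expectations then converge to constants, and the tail is trivial.

If $Q_n\not\to0$, the tail is nontrivial with positive probability. By independence, almost surely some subtree has a free state with nontrivial tail. That state is the restriction of the free state of the whole tree, which is therefore not extremal.
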